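\documentclass[peerreview,a4paper,12pt]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{mydef}{Definition}
\newtheorem{mycor}{Corollary}
\newtheorem{myprop}{Proposition}
\newtheorem{mythe}{Theorem}
\newtheorem{mylem}{Lemma}
\newtheorem{myrem}{Remark}
\newtheorem{myex}{Example}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\sloppy
\title{Which Gates Polarize?\\A Foundation of Quantum Polarization Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A basic question in quantum polarization theory is which fixed gates polarize every quantum channel (in the multilevel sense) when they serve as the kernel of an Ar{\i}kan style construction. We answer it completely for qubits, for kernels of every size. A gate is polarizing unless it is a product of one-qubit gates up to a permutation of the qubits, or it acts in some basis as a classical map that is triangular in the forward or the reverse order. In arbitrary dimension we give a necessary and sufficient condition for biunitary kernels, which are the quantum counterpart of uniformity preserving operations. It follows that a binary operation polarizes all classical-quantum channels if and only if it polarizes all classical ones. We also show that in every dimension almost every gate polarizes all channels to two levels. In these three classes, two-level polarization of quantum inputs always takes place at a speed polynomial in the blocklength. Finally, a product of biunitary kernels polarizes all multiple access channels if and only if each factor is polarizing.
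\end{abstract}

\section{Introduction}

Ar{\i}kan discovered polarization for the XOR of two bits \cite{Arikan}. Korada et al.\ characterized the binary linear kernels that polarize \cite{KSU}. \c{S}a\c{s}o\u{g}lu et al.\ treated prime alphabets \cite{STA}, and Nasser and Telatar treated quasigroups \cite{NT}. Nasser then proved that a binary operation is polarizing exactly when it is uniformity preserving and has a strongly ergodic right-inverse \cite{NasserI,NasserII}. He asked for a characterization of more general transformations.

Much less is known for quantum channels. For classical inputs and quantum outputs (cq-channels), Wilde and Guha proved polarization for the XOR \cite{WG}, and Nasser and Renes proved it for Abelian groups \cite{NR}. The quantum polar codes of \cite{RDR,RW} are assembled from two channels with classical inputs. Dupuis, Goswami, Mhalla and Savin introduced the process in which the quantum channel itself is polarized \cite{DGMS}. They proved polarization for all qubit channels when a Clifford gate is drawn at random at every step, and this was extended to qudits in \cite{GMSq}. A fixed Clifford gate was analyzed in \cite{GMSm}, for Pauli channels. As far as we know, no fixed gate has been shown to polarize all qubit channels.

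In this paper we determine all such gates. Section II defines the process and attaches two operators to a channel. Section III characterizes the polarizing kernels on any number of qubits (Theorem \ref{thequbit}). Section IV characterizes the polarizing biunitary kernels in any dimension (Theorem \ref{thebi}), and carries Nasser's theorem over to cq-channels. Section V shows that almost every kernel polarizes (Theorem \ref{thegeneric}), bounds the speed of polarization (Theorem \ref{thespeed}), and derives codes from a single two-qubit gate. Section VI treats multiple access channels (MAC).

The classical proofs examine the posterior distribution of the input, which a quantum receiver does not have. We examine instead the channel followed by its Petz recovery map. This operator has a fixed size, however large the output is. Its trace is a R\'enyi-2 quantity of the kind used in \cite{DGMS}, and its second eigenvalue is a squared maximal correlation in the spirit of \cite{Wits,Beigi}. The erasure-type counterexamples and the use of stable structures follow \cite{NasserII}. The potential function of Section V is of the type used in \cite{GX,BGNRS}.

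\section{Preliminaries}

All Hilbert spaces are finite-dimensional, and logarithms are natural. A subalgebra is always unital and closed under adjoints.

\subsection{Easy channels}

Let $M_d$ be the algebra of $d\times d$ matrices and $\tau$ its normalized trace. We view $M_d$ as a Hilbert space with $\langle a,b\rangle=\tau(a^*b)$. For a linear map $X$ on this space, $X^\dagger$, $\|X\|$ and $\|X\|_2$ are its adjoint, operator norm and Hilbert--Schmidt norm. The orthogonal projection onto a subalgebra $\M$ is $E_\M$, and $E_0$ is the projection onto the scalars.

Input states are written as densities with respect to $\tau$. A \emph{channel} is thus a completely positive map $W$ on $M_d$ with $\Tr W(a)=\tau(a)$. A unital $\tau$-preserving completely positive map, such as $E_\M$ or an embedding $M_d\to M_d^{\otimes L}$, is a channel after division by its output dimension. We use the following notation.
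\begin{itemize}
\item $\omega_W$ is the joint state of a reference $R$ and the output $B$ when the input is maximally entangled with $R$. We put $I(W)=I(R;B)$ and $\dist(W,W')=\|\omega_W-\omega_{W'}\|_1$. By \cite{AF}, $|I(W)-I(W')|\le c_d\sqrt{\dist(W,W')}$, where $c_d$ depends only on $d$.
\item $W'$ is \emph{degraded} from $W$ if $W'=\Lambda\circ W$ for a quantum operation $\Lambda$. Two channels are \emph{equivalent} if each is degraded from the other.
\item $W^c$ is the complementary channel, so that $I(W)+I(W^c)=2\log d$.
\item A \emph{heralded mixture} picks one of several channels at random and reveals the choice.
\item $W$ has \emph{input algebra} $\A\subset M_d$ if $W=W\circ E_\A$. The algebra $M_d$ gives all quantum channels, and the diagonal algebra gives the cq-channels.
\end{itemize}

\begin{mydef}
A channel $W$ with input algebra $\A$ is $\delta$-\emph{easy} if there is a subalgebra $\M\subset\A$ such that each of $W$ and $E_\M$ is within distance $\delta$ of a channel degraded from the other.
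\end{mydef}

If $\M\cong\bigoplus_k M_{n_k}$, then $E_\M$ transmits the label $k$ and an $n_k$-dimensional system perfectly, and nothing else. A code of blocklength one is therefore enough for an easy channel. For diagonal $\A$, the channels $E_\M$ are the projections onto partitions. Since $M_d$ has finitely many subalgebras up to conjugation, the set $\mathcal I_d$ of values $I(E_\M)$ is finite.

\subsection{Polarization process}

\begin{mydef}
A \emph{kernel} of size $\ell\geq2$ on $\A$ is a unitary $U$ on $(\mathbb C^d)^{\otimes\ell}$ with $U\A^{\otimes\ell}U^*=\A^{\otimes\ell}$. We call its input systems \emph{slots} and its output systems \emph{sites}. For $1\le i\le\ell$, the channel $W^i$ acts as follows. Its input enters slot $i$. The earlier slots are maximally entangled with systems $R_1,\ldots,R_{i-1}$, which are given to the receiver. The later slots are maximally mixed. Then $U$ is applied, and every site is sent through its own copy of $W$. For a word $s=(s_1,\ldots,s_m)$ we put $W^s=(\cdots(W^{s_1})\cdots)^{s_m}$.
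\end{mydef}

For $\ell=2$ this is the construction of \cite{DGMS}. The channels $W^s$ again have input algebra $\A$. The map $W\mapsto W^s$ preserves degradation, and it is Lipschitz for $\dist$ with a constant that does not depend on the output dimension.

Let $V_i(a)$ be $a$ placed in slot $i$ and conjugated by $U$. Let the \emph{reverse kernel} $U^r$ be $U$ with the order of the slots reversed. We have:
\begin{itemize}
\item \emph{Conservation}: $\sum_iI(W^i)=\ell I(W)$, by the chain rule.
\item \emph{First channel}: $W^1=W^{\otimes\ell}\circ V_1$.
\item \emph{Duality} (for $\A=M_d$): $(W^i)^c$ is the channel number $\ell+1-i$ that $U^r$ synthesizes from $W^c$. Indeed, the environment holds the purifications of the later slots.
\end{itemize}

\begin{mydef}
Let $S_m$ be a uniformly random word of length $m$. A kernel is \emph{polarizing} if $\mathbb P[W^{S_m}\text{ is }\delta\text{-easy}]\to1$ for every $\delta>0$ and every $W$ with input algebra $\A$. It is \emph{two-level polarizing} if $\M$ can always be taken to be $\mathbb C$ or $\A$.
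\end{mydef}

\begin{myrem}
\label{rempers}
Call $W$ \emph{persistent} if $I(W^s)=I(W)$ for every $s$. If there is a persistent channel with $I(W)\notin\mathcal I_d$, then $U$ is not polarizing.
\end{myrem}

\begin{myex}
\label{exop}
A binary operation $\ast$ is uniformity preserving exactly when $U_\ast\ket{u_1,u_2}=\ket{u_1\ast u_2,u_2}$ is unitary. It is then a kernel on the diagonal algebra, and $W^1,W^2$ are equivalent to the usual $W^-,W^+$.
\end{myex}

\subsection{Two operators attached to a channel}

Let $\sigma=W(1)$, restricted to its support. The \emph{Petz operator} $P_W$ on $M_d$ is defined by
$$\langle a,P_Wb\rangle=\Tr\big[W(a)^*\sigma^{-1/2}W(b)\sigma^{-1/2}\big].$$
Let $\mathcal P$ be the compact set of maps on $M_d$ that are completely positive, unital, $\tau$-preserving, and positive semidefinite as operators.

\begin{mylem}
\label{lemP}
For every $\epsilon>0$ there is $\delta>0$, depending only on $d$ and $\epsilon$, such that:
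\begin{enumerate}
\item $P_W\in\mathcal P$, and $P_W$, seen as a channel, is degraded from $W$. The fixed space of any $P\in\mathcal P$ is a subalgebra, so the projections in $\mathcal P$ are the maps $E_\M$.
\item Let $W'$ be degraded from $W$. Then $P_{W'}\le P_W$. If $I(W)-I(W')<\delta$, then $\|P_W-P_{W'}\|<\epsilon$. If $I(W)=I(W')$, the two channels are equivalent.
\item If $\|P_W-E_\M\|<\delta$, then $W$ is $\epsilon$-easy with algebra $\M$, and $|I(W)-I(E_\M)|<\epsilon$.
\end{enumerate}
\end{mylem}
\begin{proof}
See Appendix \ref{appP}.
\end{proof}

A second operator is needed when $I(W)$ is very small. Let
$$\|X\|_\rho^2=\int_0^\infty\Tr\big[X^*(\rho+t)^{-1}X(\rho+t)^{-1}\big]dt$$
be the Bogoliubov--Kubo--Mori metric. Define $B_W$ by $B_W1=0$ and $\langle a,B_Wa\rangle=\|W(a)\|_\sigma^2$ for traceless $a$. For an operator $X$ on $M_d$, let $X_{(i)}$ act on $M_d^{\otimes L}$ as $X$ on factor $i$ and as $E_0$ on the other factors.

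\begin{mylem}
\label{lemB}
We have:
\begin{enumerate}
\item $\Tr B_W/(2d^2)\le I(W)\le\Tr B_W$.
\item If $W'$ is degraded from $W$, then $B_{W'}\le B_W$ and $\big(\Tr(B_W-B_{W'})\big)^2\le c_dI(W)\big(I(W)-I(W')\big)$.
\item For a fixed embedding $V:M_d\to M_d^{\otimes L}$, as $I(W)\to0$,
$$B_{W^{\otimes L}\circ V}=V^\dagger\Big(\sum_i(B_W)_{(i)}\Big)V+o(I(W)).$$
\end{enumerate}
\end{mylem}
\begin{proof}
See Appendix \ref{appB}.
\end{proof}

\subsection{Calm and faint sequences}

\begin{mydef}
A sequence of channels $(W_j)$ is \emph{calm} if $I(W_j^s)-I(W_j)\to0$ for every word $s$. It is \emph{faint} if $0<I(W_j)\to0$ and $I(W_j^s)/I(W_j)\to1$ for every word $s$.
\end{mydef}

The output dimensions may be unbounded. We pass to subsequences freely, so that all bounded quantities converge.

\begin{mylem}
\label{lemcalm}
Suppose that $\lim P_{W_j}$ is a projection for every calm sequence. Then $U$ is polarizing, and the algebras $\M$ can be taken among these limits. Each such limit $E_\M$ is persistent.
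\end{mylem}
\begin{proof}
$I(W^{S_m})$ is a bounded martingale, so it converges. Hence, for every $j$, with probability tending to $1$ the channel $W'=W^{S_m}$ satisfies $|I(W'^s)-I(W')|<1/j$ for all $|s|\le j$. If the conclusion failed for some $\delta$, we could choose for each $j$ such a channel that is not $\delta$-easy with any of these algebras. This is a calm sequence, and it contradicts Lemma \ref{lemP}.3. For the last claim, $W_j$ and $E_\M$ are asymptotically degraded from each other, so $I(E_\M^s)=\lim I(W_j^s)$.
\end{proof}

Fix a calm or a faint sequence $(W_j)$, and let $W_j'$ be channels built from it. The \emph{profile} of $(W'_j)$ is $\lim(P_{W_j'}-E_0)$ in the calm case and $\lim B_{W_j'}/I(W_j)$ in the faint case. A quantity is \emph{negligible} if it is $o(1)$ in the calm case and $o(I(W_j))$ in the faint case. In the faint case we only use channels with $I(W_j')=O(I(W_j))$. Let $C$ be the profile of $(W_j)$ itself. Lemmas \ref{lemP} and \ref{lemB} and the definitions give four rules.
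\begin{itemize}
\item[(R1)] Degrading with a negligible loss of $I$ does not change the profile.
\item[(R2)] The profile of a heralded mixture is the average of the profiles.
\item[(R3)] $W_j^{\otimes L}\circ V$ has profile $V^\dagger C^{[L]}V$. Here $C^{[L]}=(E_0+C)^{\otimes L}-E_0^{\otimes L}$ in the calm case, and $C^{[L]}=\sum_iC_{(i)}$ in the faint case.
\item[(R4)] If $V^\dagger(E_0\otimes1)V=E_0$, then $(W_j\otimes\id)\circ V$ has profile $V^\dagger(C\otimes1)V$.
\end{itemize}
A traceless element of $M_d^{\otimes L}$ splits orthogonally according to the set of sites on which it is not the identity. The operator $C^{[L]}$ respects this splitting and acts as $C$ on the \emph{one-site} terms. On the other terms its norm is at most $\|C\|^2$ in the calm case, and zero in the faint case.

\section{Polarizing qubit kernels}

In this section $\A=M_2$ and $\ell$ is arbitrary.

\begin{mydef}
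A kernel $U$ is \emph{local} if it is a tensor product of one-qubit gates followed by a permutation of the sites. It is \emph{triangular} if there are an orthonormal basis $\ket0,\ket1$ of $\mathbb C^2$ and a permutation $\pi$ of $\{0,1\}^\ell$ such that:
\begin{itemize}
\item $U\ket u$ equals $\ket{\pi(u)}$ up to a phase, for every $u\in\{0,1\}^\ell$.
\item For every $i$ and every prefix $(u_1,\ldots,u_{i-1})$, there is a site $k$ such that $\pi(u)_k\oplus u_i$ is constant over the words $u$ with this prefix.
\end{itemize}
\end{mydef}

For linear $\pi$, the second condition is the triangularity condition of \cite{KSU}.

\subsection{Necessary condition}

\begin{myprop}
\label{propqnec}
If $U$ is local, or if $U$ or $U^r$ is triangular, then $U$ is not polarizing.
\end{myprop}
\begin{proof}
If $U$ is local, then $W^i$ is equivalent to $W$ preceded by a unitary, so every channel is persistent.

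Let $U$ be triangular. Let $W$ measure its input in the given basis and erase the result with probability $\frac12$. Then all slots are effectively measured, so $R_1,\ldots,R_{i-1}$ reveal only $u_1,\ldots,u_{i-1}$. Given these bits, $i-1$ sites are known and one site carries $u_i$ up to a known flip. The remaining sites are uniform and independent of $u_i$, because $\pi$ is a bijection. Hence $W^i$ is equivalent to $W$. So $W$ is persistent with $I(W)=\frac12\log2$, while $\mathcal I_2=\{0,\log2,2\log2\}$.

If $U^r$ is triangular, then $W^c$ is persistent for $U$ by duality, and $I(W^c)=\frac32\log 2$.
\end{proof}

\subsection{Sufficient condition}

An \emph{axis} is a traceless Hermitian unitary in $M_2$. We write $\ket{a,0},\ket{a,1}$ for the eigenvectors of an axis $a$.

\begin{myprop}
\label{propqsuf}
Suppose that $U$ admits a faint sequence, or a calm sequence whose profile satisfies $0<\|C\|<1$. Then $U$ is local or triangular.
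\end{myprop}
\begin{proof}
In the first case consider all faint sequences. In the second case the given sequence has $\lim I(W_j)>0$ by Lemma \ref{lemP}.2, and we consider all calm sequences with this same limit. By a diagonal argument, the profiles of the sequences considered form a compact set. This set does not contain $0$, by Lemmas \ref{lemB}.1 and \ref{lemP}.3.

Fix a sequence $(W_j)$ whose profile $C$ has the smallest norm $\lambda$. Each $(W_j^i)$ is among the sequences considered, so its profile has norm at least $\lambda$. Note that $C^{[L]}$ has norm less than $\lambda$ outside the one-site terms. We proceed in three steps.

\emph{Step 1: $U$ is a decision tree.} We construct axes $a_1,\ldots,a_\ell$ such that, for every $i$ and every $x\in\{0,1\}^i$,
\begin{equation}
\label{eqtree}
U\big(\ket{a_1,x_1}\cdots\ket{a_i,x_i}\otimes\psi\big)=\phi_x\otimes U_x\psi\quad\text{for all }\psi .
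\end{equation}
Here $\phi_x$ is a product vector on a set $J(x)$ of $i$ sites, and $U_x$ is a unitary from the last $L=\ell-i$ slots to the other sites. Each factor of $\phi_x$ will be an eigenvector of an axis $b$ with $Cb=\lambda b$.

The case $i=0$ is trivial. Assume \eqref{eqtree} for some $i<\ell$. For $r>i$, let $\widehat W_j^r$ be the heralded mixture, over uniform $x$, of the channels number $r-i$ that $U_x$ synthesizes from $W_j$. It is degraded from $W_j^r$: measure $R_1,\ldots,R_i$ to learn $x$, and discard the outputs in $J(x)$.

Conservation for the unitaries $U_x$ gives $\sum_{r>i}I(\widehat W_j^r)=L\,I(W_j)$. On the other hand, every $I(W_j^r)-I(W_j)$ is negligible. So the nonnegative losses $I(W_j^r)-I(\widehat W^r_j)$ are all negligible. By (R1)--(R3), the profile of $W_j^{i+1}$ is
\begin{equation}
\label{eqchild}
2^{-i}\sum_xV_x^\dagger C^{[L]}V_x,\qquad V_x(a)=U_x(a\otimes1)U_x^* .
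\end{equation}
Every $V_x^\dagger C^{[L]}V_x$ has norm at most $\lambda$, and their average has norm at least $\lambda$. The average commutes with $a\mapsto a^*$, so one of its top eigenvectors is an axis $a_{i+1}$.

It follows that for every $x$, $V_x(a_{i+1})=\sum_kb_k$, where $b_k$ acts on site $k$ and $Cb_k=\lambda b_k$. This operator squares to $1$, so $b_k\otimes b_{k'}=0$ for $k\ne k'$. Hence $V_x(a_{i+1})$ is an axis $b$ on a single site, and
\begin{equation}
\label{eqcontrol}
U_x=\sum_{z\in\{0,1\}}\ket{b,z}\bra{a_{i+1},z}\otimes U_{xz}.
\end{equation}
This proves \eqref{eqtree} for $i+1$.

\emph{Step 2: If $C$ has rank at least two, then $U$ is local.} Suppose that, up to the order of the sites, $U$ is a product of $i$ one-qubit gates and a unitary $U'$ on $L=\ell-i\ge2$ qubits. This holds for $i=0$. Every $U_x$ then equals $U'$ up to a phase. Fix one $x$, and write $V=V_x$.

Consider $(W_j\otimes\id)\circ V$, where $W_j$ acts on the site of $b$ and the other sites are handed to the receiver. The receiver's state is $W_j(1)$ tensored with a maximally mixed state. Applying $U_{xz}^*$ to the other sites, under the control of $R$, turns the joint state into $\omega_{W_j}$ tensored with a maximally mixed state. So this channel has mutual information exactly $I(W_j)$.

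By Step 1, it degrades to $W_j^{\otimes L}\circ V$ with a negligible loss. The hypothesis of (R4) follows from \eqref{eqcontrol}. Therefore
$$V^\dagger(C\otimes1)V=V^\dagger C^{[L]}V .$$
Now $V$ maps $\ket{a_{i+1},0}\bra{a_{i+1},1}$ to $e\otimes w$, where $e=\ket{b,0}\bra{b,1}$ and $w=U_{x0}U_{x1}^*$. We obtain
$$\langle e,Ce\rangle=\langle e,Ce\rangle\langle w,Kw\rangle,$$
where $K=(E_0+C)^{\otimes(L-1)}$ in the calm case and $K=E_0^{\otimes(L-1)}$ in the faint case.

If $Ce=0$, then also $Ce^*=0$, and $C$ would have rank one. So $\langle w,Kw\rangle=1$, which forces the unitary $w$ to be a scalar. By \eqref{eqcontrol}, one more one-qubit gate splits off. Induction shows that $U$ is local.

\emph{Step 3: If $C$ has rank one, then $U$ is local or triangular.} Let the axis $n$ span the range of $C$. Every axis $b$ in Step 1 is then $\pm n$. Say that $U$ \emph{reads} $n$ if it has a decision tree \eqref{eqtree}, \eqref{eqcontrol} with this property.

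By \eqref{eqchild} and \eqref{eqcontrol}, the profile of $W_j^{i}$ is $\lambda$ times the projection onto $a_i$. This profile is again minimal and of rank one, so $U$ also reads $a_i$. If $a_i=\pm n$ for every $i$, then $U$ is triangular.

Otherwise $U$ reads two axes $n\neq\pm n'$. Then $V_1(M_2)$ contains $n$ on some site and $n'$ on some site. These sites coincide, because commuting axes of $M_2$ are equal up to sign. So $V_1(M_2)$ is the whole algebra of that site, and a one-qubit gate splits off. The remaining unitary also reads $n$ and $n'$. By induction on $\ell$, $U$ is local.
\end{proof}

\begin{mythe}
\label{thequbit}
A kernel $U$ on any number of qubits is polarizing if and only if it is not local and neither $U$ nor $U^r$ is triangular.
\end{mythe}
\begin{proof}
Necessity is Proposition \ref{propqnec}. For sufficiency, take a calm sequence, and put $P=\lim P_{W_j}$ and $P'=\lim P_{W_j^c}$. The sequence $(W_j^c)$ is calm for $U^r$.

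If $P$ fixes only the scalars, then $\|P-E_0\|<1$, and Proposition \ref{propqsuf} gives $P=E_0$. If $P'$ fixes only the scalars, then likewise $P'=E_0$. In that case $I(W_j)\to2\log2$, and $P=\id$ by Lemma \ref{lemP}.2.

Otherwise $P$ fixes an axis $n$ and $P'$ fixes an axis $n'$. Apply the degradations of Lemma \ref{lemP}.1 to the output and to the environment of $W_j$. This gives a channel from one qubit to two qubits with marginals $P_{W_j}$ and $P_{W_j^c}$. The adjoint of a limit of these channels is a unital completely positive map $\Gamma$ with
$$\Gamma(a\otimes1)=P(a),\qquad\Gamma(1\otimes a)=P'(a).$$
Since $\Gamma$ maps the unitary $1\otimes n'$ to a unitary, $1\otimes n'$ lies in the multiplicative domain of $\Gamma$. Hence every $P(a)$ commutes with $n'$. So the range of $P$ is the span of $1$ and $n$, and $P$ is the projection onto it.

In all cases $P$ is a projection, and Lemma \ref{lemcalm} applies.
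\end{proof}

\begin{mycor}
A two-qubit gate is polarizing if and only if it is not local and there is no orthonormal basis $\ket0,\ket1$ in which it permutes the four vectors $\ket{u_1u_2}$ up to phases.
\end{mycor}
\begin{proof}
Every permutation of $\{0,1\}^2$ is affine, so one of $u_1,u_2$ equals a single output bit up to a constant. Such a gate, or its reverse, is therefore triangular.
\end{proof}

In particular, the controlled-NOT gate, which is Ar{\i}kan's kernel, does not polarize all qubit channels.

\section{Polarizing biunitary kernels}

In this section $d$ and $\A$ are arbitrary and $\ell=2$. We write $-,+$ for the slots $1,2$, and $S$ for the swap.

\begin{mydef}
A kernel $U$ is \emph{biunitary} if its partial transpose $U^\Gamma$ on the first factor is unitary.
\end{mydef}

This notion comes from subfactor theory \cite{JS}. It covers all controlled gates, and hence all the kernels $U_\ast$. If $U$ is biunitary, then so are $SUS$ and $U'=SU^\Gamma S$. Define
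$$T_-(a)=U(a\otimes1)U^*,\qquad T_+(a)=U'(a\otimes1)U'^*,$$
$$\widetilde W^\pm=(W\otimes\id)\circ T_\pm,\qquad\Phi_\pm(X)=T_\pm^\dagger(X\otimes1)T_\pm .$$
For a word $s$, let $\Phi_s$ apply $\Phi_{s_1}$ first, then $\Phi_{s_2}$, and so on. The maps $\Phi_\pm$ preserve $\mathcal P$, and $P_{\widetilde W^\pm}=\Phi_\pm(P_W)$.

\begin{mylem}
\label{lemtwist}
If $U$ is biunitary, then:
\begin{enumerate}
\item $W^-$ is degraded from $\widetilde W^-$, $\widetilde W^+$ is degraded from $W^+$, and $I(\widetilde W^\pm)=I(W)$.
\item $\Phi_\pm$ preserves the trace. In particular, $\Phi_\pm(E_0)=E_0$.
\item For Hermitian $X$ we have $\|\Phi_\pm(X)\|_2\le\|X\|_2$, with equality if and only if $(X\otimes1)T_\pm=T_\pm\Phi_\pm(X)$.
\end{enumerate}
\end{mylem}
\begin{proof}
1) Applying $W$ to the second site of $\widetilde W^-$ gives $W^-$. In $W^+$, discard the first site. The state of $R_1$ and the second site is then $U^\Gamma(1\otimes a)U^{\Gamma*}$, up to normalization, and this gives $\widetilde W^+$.

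Now entangle both slots maximally with $R_1,R_2$, and call the sites $A_1,A_2$. Biunitarity says that $R_1A_2$ is maximally entangled with $A_1R_2$. So a unitary on $R_1A_2$ turns the state into two maximally entangled pairs $R_1A_1$ and $A_2R_2$. After $W$ acts on $A_1$, we get $H(R_1BA_2)=H(\omega_W)+\log d$ and $H(BA_2)=H(W(1))+\log d$. Hence $I(\widetilde W^-)=I(W)$. The same argument for $U'$ gives the other sign.

2) The maps $X(b)=pbq$ span all operators on $M_d$, and $\Tr X=d^2\tau(p)\tau(q)$. For an orthonormal basis $(a)$ of $M_d$ we have $\sum_a(a^*\otimes1)Y(a\otimes1)=d^2E_{1\otimes M_d}(Y)$. Thus
$$\Tr\Phi_-(X)=d^2\,\tau\big(E_{1\otimes M_d}(U^*(p\otimes1)U)\;U^*(q\otimes1)U\big).$$
Unitarity of $U^\Gamma$ means that $E_{1\otimes M_d}(U^*(p\otimes1)U)=\tau(p)1$, so this equals $\Tr X$. The same holds for $U'$.

3) $T_\pm$ is an isometry, and $\|(X\otimes1)T_\pm\|_2^2=\Tr\Phi_\pm(X^2)=\|X\|_2^2$. The operator $T_\pm\Phi_\pm(X)$ is the projection of $(X\otimes1)T_\pm$ onto the range of $T_\pm$.
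\end{proof}

\begin{mydef}
A subalgebra $\M\subset\A$ is \emph{stable} if $\Phi_s(E_\M)$ is a projection for every $s$. We then write $\Phi_s(E_\M)=E_{\M^s}$. Stable subalgebras $\N\subset\M$ form a \emph{stable pair} if
$$T_-(\M^{s-})\subset\M^s\otimes\N^s\quad\text{for every word }s .$$
The kernel is \emph{strongly ergodic} if $\N=\M$ in every stable pair.
\end{mydef}

A stable pair plays the role that a stable partition and its first residue play in \cite{NasserII}.

\subsection{Necessary condition}

\begin{myprop}
\label{propbnec}
If there is a stable pair with $\N\ne\M$, then there are persistent channels whose mutual informations fill an interval.
\end{myprop}
\begin{proof}
Let $W=W_t(\N,\M)$ be the heralded mixture of $E_\M$ and $E_\N$ with probabilities $t$ and $1-t$. By Lemma \ref{lemP}.2, $I(E_\N)<I(E_\M)$. It suffices to show that $W^\pm$ is equivalent to $W_t(\N^\pm,\M^\pm)$ and has the same mutual information as $W$, since we can then iterate.

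For $\mathcal X\in\{\N,\M\}$, Lemma \ref{lemtwist} gives $(E_{\mathcal X}\otimes1)T_\pm=T_\pm E_{\mathcal X^\pm}$. The channel $T_\pm$ is undone by $T_\pm^\dagger$, so $\widetilde W^\pm$ is equivalent to $W_t(\N^\pm,\M^\pm)$.

Since $T_-(\mathcal X^-)\subset M_d\otimes\N$, applying $E_\N$ or $E_\M$ to the second site changes nothing. So $W^-$ is equivalent to $\widetilde W^-$, and $I(W^-)=I(W)$. Conservation now gives $I(W^+)=I(W)=I(\widetilde W^+)$. By Lemma \ref{lemP}.2, $W^+$ is equivalent to $\widetilde W^+$.
\end{proof}

\subsection{Sufficient condition}

Let $\mathcal K$ be the set of $P\in\mathcal P$ such that, for every $s$, the operator $P_s=\Phi_s(P)$ satisfies
$$P_s\le E_\A\qquad\text{and}\qquad\big(P_s\otimes(1-P_s)\big)T_-=0 .$$
This set is compact and invariant under $\Phi_\pm$.

\begin{mylem}
\label{lemK}
If $U$ is strongly ergodic, then every element of $\mathcal K$ is a projection.
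\end{mylem}
\begin{proof}
Suppose not. For $P\in\mathcal P$, let $\N_P$ be its fixed algebra, $\mathcal R_P$ its range, and $\M_P$ the algebra generated by $\mathcal R_P$. The maximum of $\Tr(P-P^2)$ over $\mathcal K$ is positive. Among the maximizers, choose $P$ with $\dim\M_P$ minimal.

The maps $\Phi_\pm$ preserve the trace and do not increase $\|\cdot\|_2$. So every $P_s$ is a maximizer, and equality holds in Lemma \ref{lemtwist}.3. Write $Q=P_s$ and $Q'=\Phi_\pm(Q)$. For every function $f$ we get
$$(f(Q)\otimes1)T_\pm=T_\pm f(Q').$$

Taking for $f$ the indicator of $\{1\}$ gives $\Phi_\pm(E_{\N_Q})=E_{\N_{Q'}}$. Taking the indicator of $(0,1]$ gives $T_\pm(\mathcal R_{Q'})\subset\mathcal R_Q\otimes M_d$. Since $T_\pm$ is a homomorphism, $T_\pm(\M_{Q'})\subset\M_Q\otimes M_d$. Hence $\Phi_\pm(E_{\M_Q})\ge E_{\M_{Q'}}$.

Taking traces, $\dim\M_{Q'}\le\dim\M_Q$. By minimality all these dimensions are equal, so $\Phi_\pm(E_{\M_Q})=E_{\M_{Q'}}$. Thus $\N_P$ and $\M_P$ are stable.

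Finally, $Q\otimes1$ is injective on $\mathcal R_Q\otimes M_d$, and $(Q\otimes(1-Q))T_-=0$. For $Q'=\Phi_-(Q)$ this gives $T_-(\mathcal R_{Q'})\subset\mathcal R_Q\otimes\N_Q$, and so $T_-(\M_{Q'})\subset\M_Q\otimes\N_Q$. Therefore $(\N_P,\M_P)$ is a stable pair. Since $P$ has an eigenvalue in $(0,1)$, we have $\N_P\ne\M_P$. This is a contradiction.
\end{proof}

\begin{myprop}
\label{propbsuf}
If $U$ is strongly ergodic, then $\lim P_{W_j}$ is a projection for every calm sequence. If moreover $\A=M_d$, there is no faint sequence.
\end{myprop}
\begin{proof}
Let $C$ be the profile of a calm or a faint sequence. The degradations in Lemma \ref{lemtwist}.1 have negligible losses. By (R1), (R4) and induction, the profile of $W_j^s$ is $C_s=\Phi_s(C)$. Computing the profile of $W_j^{s-}$ also by (R3), we get
\begin{equation}
\label{eqtwo}
T_-^\dagger(C_s\otimes1)T_-=T_-^\dagger C_s^{[2]}T_- .
\end{equation}
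Also $(E_0\otimes(1-E_0))T_-=0$, because $\Phi_-(E_0)=E_0$.

In the calm case put $P=E_0+C$. Then \eqref{eqtwo} reads $T_-^\dagger(P_s\otimes(1-P_s))T_-=0$, and $P_s=\lim P_{W_j^s}\le E_\A$. Since $P_s\otimes(1-P_s)\geq0$, we have $P\in\mathcal K$. By Lemma \ref{lemK}, $P$ is a projection.

In the faint case \eqref{eqtwo} gives $(C_s\otimes(1-E_0))T_-=0$. For small $c>0$, the map $P=E_0+cC$ is completely positive, because the Choi matrix of $E_0$ is positive definite. Then $P\in\mathcal K$. But $C\ne0$, so $P$ is not a projection for small $c$. This contradicts Lemma \ref{lemK}.
\end{proof}

\begin{mythe}
\label{thebi}
A biunitary kernel is polarizing if and only if it is strongly ergodic.
\end{mythe}
\begin{proof}
Combine Proposition \ref{propbnec} with Remark \ref{rempers}, and Proposition \ref{propbsuf} with Lemma \ref{lemcalm}.
\end{proof}

\begin{myrem}
The criterion is finite. The conditions on a stable pair are linear in $v_s\otimes v_s$, where $v_s=(1,\Phi_s(E_\N),\Phi_s(E_\M))$. The span of these vectors over the words of length at most $k$ is constant from the first $k$ at which it fails to grow. So words of length at most $(2d^4+1)^2$ suffice.
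\end{myrem}

\begin{mycor}
A uniformity preserving operation $\ast$ polarizes all cq-channels if and only if its right-inverse is strongly ergodic in the sense of \cite{NasserI}. In particular, every quasigroup, and so every non-Abelian group, polarizes all cq-channels.
\end{mycor}
\begin{proof}
Let the right-inverse be strongly ergodic. By \cite[Theorem 2]{NasserII}, the mutual information of a persistent classical channel is the logarithm of an integer. For diagonal $\A$, the channels of Proposition \ref{propbnec} are classical. So $U_\ast$ has no stable pair with $\N\neq\M$, and Theorem \ref{thebi} applies.

If the right-inverse is not strongly ergodic, the proof of \cite[Proposition 1]{NasserII} gives persistent classical channels whose mutual informations fill an interval. Now use Remark \ref{rempers}.
\end{proof}

\begin{mycor}
If both $U$ and $SU$ are biunitary (that is, $U$ is a perfect tensor), then $U$ is polarizing.
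\end{mycor}
\begin{proof}
For a stable pair we have $T_-^\dagger(1\otimes E_\N)T_-\ge E_{\M^-}$. By Lemma \ref{lemtwist}.2 for $SU$, the left side has trace $\dim\N$. Hence $\dim\N\ge\dim\M^-=\dim\M$.
\end{proof}

\section{Generic kernels and the rate of polarization}

In this section $\A=M_d$ with $d\ge2$, and $\ell$ is arbitrary. Let $V_i^{[k]}:M_d\to M_d^{\otimes\ell^k}$ be the $k$-fold iterate of $V_i$. Thus $k$ steps along the first slot turn $W$ into $W^{\otimes\ell^k}\circ V_1^{[k]}$.

\begin{mydef}
A kernel is \emph{mixing} if, for some $k$, both $V=V_1^{[k]}$ and $V=V_\ell^{[k]}$ have the following properties for every nonzero traceless $a$:
\begin{enumerate}
\item $V(a)$ is not a sum of one-site terms.
\item $V(a)\notin\N^{\otimes\ell^k}$ for every subalgebra $\N\ne M_d$.
\end{enumerate}
\end{mydef}

\begin{mythe}
\label{thegeneric}
For every $d\ge2$ and $\ell\ge2$, Haar-almost every kernel is mixing. Every mixing kernel is two-level polarizing and has no faint sequence.
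\end{mythe}
\begin{proof}
Let $U$ be mixing, $V=V_1^{[k]}$ and $L=\ell^k$. By property 1) there is $\gamma<1$ such that the one-site part of $V(a)$ has squared norm at most $\gamma\langle a,a\rangle$ for all traceless $a$. Consider a sequence with profile of norm $\lambda$. By (R3), $k$ steps along the first slot give a profile of norm at most $\gamma\lambda+(1-\gamma)\lambda^2$ in the calm case, and at most $\gamma\lambda$ in the faint case.

Profiles of faint sequences have trace at least $1$, so iterating excludes such sequences.

For a calm sequence with $P=\lim P_{W_j}\ne\id$, the fixed space of $P^{\otimes L}$ is $\N_P^{\otimes L}$. By property 2), the first $k$ steps give $\lambda<1$. Further steps then drive $\lambda$ to $0$. By calmness and Lemma \ref{lemP}.3, $I(W_j)\to0$, so $P=E_0$. Now Lemma \ref{lemcalm} applies.

It remains to show that almost every $U$ is mixing with $k=1$. By symmetry it suffices to treat $V_1$. If 1) or 2) fails, we may take $a$ Hermitian. Then $V_1(a)$ commutes with a nontrivial projection on each site. So does $Q=V_1(p)$, for a nontrivial spectral projection $p$ of $a$.

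Let $e$ be the projection on the first site. Taking complements, we may assume that the ranks $r$ of $p$ and $h$ of $e$ are at most $d/2$. Put $D=d^{\ell-1}$. For fixed $p$, the map $U\mapsto Q$ is a submersion onto the Grassmannian of projections of rank $rD$. The projections that commute with $e\otimes1$ and have rank $xD$ inside it have real codimension
$$2D^2\big[x(d-r-h+x)+(r-x)(h-x)\big].$$
Let $\mu=\min\{r,h\}$. Since $d-r-h\ge|r-h|$, the bracket is at least $rh-2\mu x+2x^2\ge rh/2$. So the codimension is at least $D^2rh$.

The pairs $(p,e)$ form a manifold of dimension $2r(d-r)+2h(d-h)\le4(d-1)rh$. This is less than $D^2rh$ unless $d=\ell=2$. In that last case we use both sites. Then $Q$ ranges over a finite subset of an $8$-dimensional Grassmannian, while $p$ and the two projections have $6$ parameters. In all cases the exceptional kernels form a semialgebraic set of positive codimension.
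\end{proof}

\begin{myex}
\label{exCZ}
Let $U=\mathrm{CZ}\,(\mathsf H\otimes\mathsf H)$, where $\mathsf H$ is the Hadamard gate. On the Pauli matrices, $V_1(X)=ZI$, $V_1(Y)=-YZ$ and $V_1(Z)=XZ$. Hence
$$V_1^{[2]}(X)=XZII,\qquad V_1^{[2]}(Y)=YZXZ,\qquad V_1^{[2]}(Z)=ZIXZ .$$
These have distinct supports, and each contains two different axes. The embedding $V_2$ is the mirror image of $V_1$. So $U$ is mixing, and $V_2^{[2]}(a)$ has no one-site part for traceless $a$.
\end{myex}

Put $x(W)=I(W)/(2\log d)$ and $f(x)=\sqrt{x(1-x)}$.

\begin{mythe}
\label{thespeed}
Let $U$ be two-level polarizing, and suppose that it is a qubit kernel, or biunitary, or mixing. Then there are constants $c$ and $\theta<1$, depending only on $U$, such that $\mathbb E f\big(x(W^{S_m})\big)\le c\,\theta^m$ for all $W$ and $m$.
\end{mythe}
\begin{proof}
Neither $U$ nor $U^r$ has a faint sequence. For qubit kernels this follows from Theorem \ref{thequbit} and Proposition \ref{propqsuf}. For mixing kernels it is Theorem \ref{thegeneric}. In the biunitary case $U^r$ synthesizes the same channels as the biunitary kernel $SUS$, up to the order of the outputs. By duality and Proposition \ref{propbnec}, both $U$ and $SUS$ are strongly ergodic, so Proposition \ref{propbsuf} applies.

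In all three cases we showed that a calm sequence has $P_{W_j}\to E_\M$ for some $\M$. This limit is persistent by Lemma \ref{lemcalm}. Since $U$ is two-level polarizing, $x(W_j)$ tends to $0$ or $1$.

We claim that there is $K$ such that every $W$ has a word $s$ with $|s|\le K$ and
$$|x(W^s)-x(W)|\ge\tfrac1K\min\{x(W),1-x(W)\}.$$
Otherwise, counterexamples for $K=1,2,\ldots$ form a calm sequence. If $x(W_j)\to0$, it is faint. If $x(W_j)\to1$, its complement is faint for $U^r$. Both are impossible.

We have $-f''(t)=\frac14(t(1-t))^{-3/2}$. So at any $y$ with $|y-x|\ge\min\{x,1-x\}/K$, the function $f$ lies at least $f(x)/(32K^2)$ below its tangent at $x$. By conservation and concavity, $K$ steps therefore multiply $\mathbb Ef$ by at most $1-\ell^{-K}/(32K^2)$.
\end{proof}

\begin{mycor}
Let $U$ be as in Theorem \ref{thespeed}. Suppose that for some $k$, $V_\ell^{[k]}(a)$ has no one-site part for traceless $a$, as in Example \ref{exCZ}. Then there is $\alpha>0$ such that for all large $N=\ell^m$ and every $W$ there is a code of length $N$ with the following properties.
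\begin{itemize}
\item It sends $G\ge N(x(W)-N^{-\alpha})$ qudits using $N-G$ shared maximally entangled pairs.
\item Its entanglement infidelity is at most $2^{-N^\alpha}$.
\item Its encoder consists of $mN/\ell$ copies of $U$.
\end{itemize}
Its net rate is thus within $O(N^{-\alpha})$ of the symmetric coherent information $I(W)-\log d$, or above it.
\end{mycor}
\begin{proof}
We use the standard bootstrapping of \cite{AT,GX}. Put $J=I(W^c)$. Let $\Delta$ be the maximum of $\|W^c(a)\|_1$ over traceless Hermitian contractions $a$. By duality and the hypothesis, $k$ steps along the last slot replace $\Delta$ by $O(\Delta^2)$. Pinsker's inequality and continuity give $\Delta=O(\sqrt J)$ and $J=O(\sqrt\Delta)$.

So a block of $3k$ steps along the last slot replaces $J$ by at most $c_1J^2$, for a constant $c_1\ge\ell^{3k}$. By conservation, any block of $3k$ steps replaces $J$ by at most $c_1J$.

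Let $T=\lfloor\epsilon m\rfloor$ and $m'=m-3kT$. By Theorem \ref{thespeed} and conservation, a fraction at least $x(W)-O(\theta^{m'/2})$ of the words of length $m'$ have $J=O(\theta^{m'})$. For small $\epsilon$ they satisfy $c_1^TJ\le\frac12$.

Follow the quantity $c_1^tJ$, where $t$ is the number of remaining blocks. It never increases, and every block along the last slot replaces it by at most its square. Except with probability $e^{-\Omega(T)}$, there are $\Omega(T)$ such blocks. So, for small $\alpha$, a set $\mathcal G$ of at least $N(x(W)-N^{-\alpha})$ words has $J\le2^{-N^{2\alpha}}$.

Send the message in the slots of $\mathcal G$, and feed the other slots with halves of the shared pairs. With $E^N$ the environment, the chain rule gives
$$I(R_{\mathcal G};E^N)\le\sum_{s\in\mathcal G}I(R_s;E^NR_{>s})=\sum_{s\in\mathcal G}I((W^s)^c)\le N2^{-N^{2\alpha}}.$$
The receiver holds a purification of $R_{\mathcal G}E^N$. By Uhlmann's theorem there is a decoder whose infidelity is at most $I(R_{\mathcal G};E^N)$.
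\end{proof}

\section{Polarization theory for MACs}

A two-user MAC is a channel with input algebra $\A\otimes\A'$, on which each user applies a separate kernel. The case of more users follows by induction.

\begin{mythe}
Let $U$ and $U'$ be biunitary kernels on $\A\subset M_d$ and $\A'\subset M_{d'}$. The kernel $U\otimes U'$ is polarizing if and only if both $U$ and $U'$ are polarizing.
\end{mythe}
\begin{proof}
If one factor is not polarizing, take the persistent channels of Proposition \ref{propbnec} and let them ignore the other user.

Conversely, suppose that both factors are polarizing and that the biunitary kernel $U\otimes U'$ is not. Proposition \ref{propbnec} gives a persistent MAC $W$ with $I(W)\notin\mathcal I_d+\mathcal I_{d'}$.

For a MAC $Z$, let $Z_1$ be the channel of the first user when the second input is maximally mixed. Let $Z_2$ be the channel of the second user when the receiver holds the reference of the first. Then $I(Z)=I(Z_1)+I(Z_2)$. Comparing the references that the receiver holds, we see that $(Z_1)^s$ is degraded from $(Z^s)_1$, and $(Z^s)_2$ is degraded from $(Z_2)^s$.

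In particular, $I((W^{S_m})_1)$ is a bounded submartingale, so it converges. We can therefore choose descendants $W_j$ of $W$ such that $I((W_j^s)_1)-I((W_j)_1)\to0$ for every $s$. By persistence the same holds for the second user. Thus, for every $s$,
$$I\big(((W_j)_1)^s\big)\le I((W_j)_1)+o(1),\qquad I\big(((W_j)_2)^s\big)\ge I((W_j)_2)-o(1).$$
By conservation, both inequalities are asymptotically equalities. So $((W_j)_1)$ and $((W_j)_2)$ are calm sequences for $U$ and $U'$. Proposition \ref{propbsuf} now gives $I(W)\in\mathcal I_d+\mathcal I_{d'}$, a contradiction.
\end{proof}

\section{Conclusion}

We have characterized the polarizing qubit kernels of every size and the polarizing biunitary kernels in every dimension. Random gates are not needed for quantum polarization, since almost every fixed gate works, and does so at polynomial speed.

Three matters are not settled here. For $d\ge3$, our criteria do not decide the kernels that are neither biunitary nor mixing. We have not bounded the speed of polarization when intermediate levels survive. We also make no claim about the complexity of decoding.

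\appendices

\section{Proof of Lemma \ref{lemP}}
\label{appP}

1) Define $\mathcal D$ by $\tau(a^*\mathcal D(y))=\Tr[W(a)^*\sigma^{-1/2}y\sigma^{-1/2}]$. This is the Petz recovery map. It is completely positive, and it satisfies $\tau(\mathcal D(y))=\Tr y$ and $\mathcal D(\sigma)=1$. We have $P_W=\mathcal D\circ W$, and $P_W\geq0$ by its definition.

If $P\in\mathcal P$ and $P(a)=a$, then $P(a^*a)\ge a^*a$ by the Kadison--Schwarz inequality. Equality holds because $P$ preserves $\tau$. So the fixed space is a subalgebra.

2) The form $\Tr[X^*\sigma^{-1/2}X\sigma^{-1/2}]$ does not increase when a quantum operation is applied to both $X$ and $\sigma$ \cite{Petz}. This gives $P_{W'}\le P_W$.

Next we show that $P_W$ is uniformly continuous in $W$. For a Hermitian contraction $a$,
$$\langle a,P_Wa\rangle=\max_{y=y^*}\big\{2\Tr[W(a)y]-\Tr[\sigma^{1/2}y\sigma^{1/2}y]\big\}.$$
The maximum is attained at $y=\sigma^{-1/2}W(a)\sigma^{-1/2}$, which is a contraction. The Powers--St{\o}rmer inequality states that $\|\sigma^{1/2}-\sigma'^{1/2}\|_2^2\le\|\sigma-\sigma'\|_1$. So if $\dist(W,W'')=\eta$, the two maxima differ by at most $2\eta+2\sqrt\eta$.

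Finally, dilate the degradation to an isometry $B\to B'F$. Then $I(W)-I(W')=I(R;F|B')$. The theorem of Fawzi and Renner \cite{FR} gives an operation on $B'$ that recovers the state of $RB'F$ with fidelity at least $e^{-I(R;F|B')/2}$. Hence some $W''$ degraded from $W'$ satisfies $\dist(W,W'')\le2\sqrt{I(W)-I(W')}$. Since $P_{W''}\le P_{W'}\le P_W$, both remaining claims follow.

3) The channel $P_W$ is degraded from $W$ and is close to $E_\M$. For Hermitian $a$ and a Hermitian unitary $u$, the Cauchy--Schwarz inequality gives
$$\Tr[W(a)u]\le\langle a,P_Wa\rangle^{1/2}\big(\Tr[\sigma^{1/2}u\sigma^{1/2}u]\big)^{1/2}\le\langle a,P_Wa\rangle^{1/2}.$$
So $\|W(a)\|_1$ is small for $a\perp\M$. Thus $W$ is close to $W\circ E_\M$, which is degraded from $E_\M$. The bound on $I(W)$ follows from data processing and continuity.

\section{Proof of Lemma \ref{lemB}}
\label{appB}

We use the following standard facts \cite{Petz,GR}.
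\begin{itemize}
\item $\|X\|_\rho$ does not increase when a quantum operation is applied to both $X$ and $\rho$.
\item If $\rho\le c\rho'$, then $\|X\|_{\rho'}^2\le c\|X\|_\rho^2$.
\item $\|X\otimes\rho'\|_{\rho\otimes\rho'}^2=\|X\|_\rho^2\Tr\rho'$.
\item With $X=\omega-\omega_0$ and $\omega_t=\omega_0+tX$, the relative entropy is $D(\omega\|\omega_0)=\int_0^1(1-t)\|X\|_{\omega_t}^2dt$.
\end{itemize}
Take $\omega=\omega_W$ and $\omega_0=\frac1d\otimes\sigma$. Then $D(\omega\|\omega_0)=I(W)$ and $\|X\|_{\omega_0}^2=\Tr B_W=:\beta$. Also $\omega\le d^2\omega_0$.

1) Use $(1-t)\omega_0\le\omega_t\le d^2\omega_0$ in the integral. The comparison is due to \cite{GR}.

2) Monotonicity gives $B_{W'}\le B_W$. Put $\eta=\Tr(B_W-B_{W'})$, and let $X',\omega_t'$ belong to $W'$. The difference $\|X\|_{\omega_t}^2-\|X'\|_{\omega_t'}^2$ is nonnegative for every $t$. For $t\le\frac12$ it is at least
$$\frac{\beta}{1+d^2t}-\frac{\beta-\eta}{1-t}\ge\eta-(d^2+2)\beta t .$$
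Integrating gives $I(W)-I(W')\ge\eta^2/(4(d^2+2)\beta)$. Now use 1).

3) Expand $V(a)$ in tensor products of an orthonormal Hermitian basis that contains $1$. The images of one-site terms on different sites are orthogonal for the metric at $\sigma^{\otimes L}$, since $\Tr W(b)=0$ for traceless $b$. They give the main term. It remains to show that the image of every term with at least two traceless factors has squared norm $o(\beta)$.

Any further factor can be written $W(b)=W(b+\kappa)-\kappa\sigma$ with $0\le W(b+\kappa)\le2\kappa\sigma$. By the second and third facts, it can be removed at the cost of a constant. So we only need to bound $\|W(a)\otimes W(b)\|^2_{\sigma\otimes\sigma}$ for traceless Hermitian contractions $a$ and $b$.

Let $\sigma$ have eigenvalues $s_i$. Let $\nu_a$ be the measure that puts mass $|W(a)_{ij}|^2/\sqrt{s_is_j}$ at the point $\log(s_i/s_j)$. Its total mass is $\langle a,P_Wa\rangle$, which tends to $0$ with $I(W)$ by Lemma \ref{lemP}.2. With $y=\sigma^{-1/2}W(a)\sigma^{-1/2}$ we have
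$$\int\cosh(u/2)\,d\nu_a(u)=\Tr[\sigma y^2]\le1 .$$
Put $k(u)=u/(2\sinh(u/2))$. Then
$$\|W(a)\|_\sigma^2=\int k\,d\nu_a,\qquad\|W(a)\otimes W(b)\|_{\sigma\otimes\sigma}^2=\iint k(u+v)\,d\nu_a(u)\,d\nu_b(v).$$
The function $k$ is even, decreases in $|u|$, and is comparable to $(1+|u|)e^{-|u|/2}$. Hence, for $|u|\le|v|$,
$$k(u+v)\le k(|v|-|u|)\le c\,k(u)g(v),\qquad g(v)=\frac{e^{|v|/2}}{1+|v|}.$$
The double integral is therefore $O\big(\beta\int g\,d(\nu_a+\nu_b)\big)$. For every $\Omega>0$,
$$\int g\,d\nu_a\le e^{\Omega/2}\langle a,P_Wa\rangle+\frac2\Omega .$$
So $\int g\,d\nu_a\to0$ as $I(W)\to0$, uniformly in $W$, and the same holds for $b$. This completes the proof.

\end{document}
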